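\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Le}{\mathcal L}
\newcommand{\Var}{\operatorname{Var}_\alpha}
\newcommand{\var}{\operatorname{var}_\alpha}
\newcommand{\Div}{\operatorname{Div}_\alpha}
\newcommand{\dv}{\operatorname{div}_\alpha}
\newcommand{\da}{\mathrm d_\alpha}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
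\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sing}{{\mathrm{sing}}}
\newcommand{\XR}{X_{\mathrm{Riesz}}}
\newcommand{\XG}{X_{\mathrm{Gagliardo}}}

\title{Nonlocal Bounded Variations on Rough Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{fractional BV, Gauss--Green formula, rough domains, image denoising}
\subjclass[2020]{35R11, 46E35, 49N15, 26B30}

\begin{document}

\begin{abstract}
Antil, D\'iaz, Jing and Schikorra proved that the Gagliardo-type variation of order $\alpha\in(0,1)$, defined by duality with smooth compactly supported fields, is the $W^{\alpha,1}$-seminorm. We extend this identity to all bounded fields with divergence in $L^q$, on every open set whose boundary points of density zero have $\sigma$-finite $\Ha^{n-\alpha}$-measure. We prove the corresponding result for the Riesz-type variation on bounded open sets whose boundary points of density one have dimension less than $n-\alpha$. The number $n-\alpha$ is optimal: for $n\ge2$ each statement fails on a bounded domain whose boundary has exactly this dimension. As an application, we carry the density of smooth fields under a pointwise constraint, and the Fenchel predual of fractional image denoising, from convex domains over to these sets.
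\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fractional variations are attractive regularizers in image processing. Like the total variation \cite{ROF} they allow jumps, and they also register interactions at a distance. Given an open set $\Omega\subset\R^n$, a noisy image $u_N\in L^p(\Omega)$ and $\beta>0$, Antil--D\'iaz--Jing--Schikorra \cite{ADJS} study the problem
\begin{equation}\label{eq:primal}
\min_{u\in L^p(\Omega)}\Big\{\frac1p\|u-u_N\|_{L^p(\Omega)}^p+\beta V(u)\Big\}.
\end{equation}
Here $V$ is either the \emph{Riesz-type} variation $\Var$ of Comi--Stefani \cite{CS19} or the \emph{Gagliardo-type} variation $\var$. Both are obtained by testing $u$ against fractional divergences of smooth compactly supported fields bounded by one. The main theorem of \cite{ADJS}, Theorem 3.4 there, is the identity
\begin{equation}\label{eq:old}
\var(f;\Omega)=[f]_{W^{\alpha,1}(\Omega)}:=\int_\Omega\int_\Omega\frac{|f(x)-f(y)|}{|x-y|^{n+\alpha}}\,dy\,dx .
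\end{equation}

The fields that one meets in \eqref{eq:primal} are not smooth. The extremal field in \eqref{eq:old} is formally $\sgn(f(y)-f(x))$, and the predual problem is posed in a completion, $\XR$ or $\XG$, of the smooth fields. One therefore needs \eqref{eq:old} for bounded measurable fields with divergence in $L^q$. For the two completions this follows from \cite[Propositions 4.4 and 4.8]{ADJS} when $\Omega$ is bounded and convex. We determine how rough, in terms of Hausdorff dimension, the boundary may be.

Let $\Sigma\subset\partial\Omega$ be the closed set of boundary points near which $\Omega$ is not the strict epigraph of a continuous function in any orthogonal coordinates (not a half-line, if $n=1$). For $t\in\{0,1\}$ let
\[
\Sigma_t:=\Big\{x\in\Sigma:\ \lim_{r\to0}\frac{|\Omega\cap B(x,r)|}{|B(x,r)|}=t\Big\}.
\]
We show in Theorem~\ref{th:G} that \eqref{eq:old} holds for all bounded fields with divergence in $L^q$, together with an exact Gauss--Green formula, as soon as
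\begin{equation}\label{G}\tag{G}
\Sigma_0\ \text{has $\sigma$-finite $\Ha^{n-\alpha}$-measure.}
\end{equation}
This theorem contains \eqref{eq:old}, see Remark~\ref{rem:old}. Its Riesz counterpart, Theorem~\ref{th:R}, holds for bounded $\Omega$ as soon as
\begin{equation}\label{R}\tag{R}
\dim_{\Ha}\Sigma_1<n-\alpha .
\end{equation}
Nothing is required of the rest of the boundary. Both conditions hold for sets with continuous boundary, for the von Koch snowflake whatever $\alpha$ is, and for all sets with $\dim_\Ha\partial\Omega<n-\alpha$.

Since \eqref{eq:old} is true on every open set, one would hope to drop \eqref{G} and \eqref{R} altogether. This is impossible. In Theorem~\ref{th:ex} we construct, for every $n\ge2$, domains with $\dim_\Ha\partial\Omega=n-\alpha$ on which the conclusions fail. Section~\ref{s:den} draws the consequences for \eqref{eq:primal}: convexity can be replaced by \eqref{R} or \eqref{G} in the density and duality results of \cite{ADJS}, while the examples have a duality gap. Our conditions are sharp in dimension, but we do not claim that they are necessary. In particular, we leave open whether \eqref{R} can be relaxed to $\Ha^{n-\alpha}(\Sigma_1)=0$.

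The closest result after \cite{ADJS} that we know of is due to Sch\"onberger \cite[Theorem 3.9]{Sch}. He approximates $BV^\alpha$-functions vanishing outside a bounded Lipschitz domain area-strictly by $C_c^\infty(\Omega)$; compare Corollary~\ref{co:R}. Gauss--Green formulas for fields whose Riesz divergence is a measure on all of $\R^n$ are proved in \cite{CS23}. In our setting nothing is known about the divergence outside $\Omega$. For extension and approximation in $W^{\alpha,p}(\Omega)$ under uniform conditions on $\Omega$ see \cite{Zho,DK}, and for constrained density when $\alpha=1$ see \cite{HR,HHP}. Boundary points of density one are known to govern the interior approximation of sets of finite perimeter \cite{CLT,GHL}. Condition \eqref{R} also resembles the Davie--{\O}ksendal condition on the inner boundary in rational approximation \cite{DO}.

Both proofs localize the Gauss--Green formula, following the idea of Anzellotti's pairing \cite{Anz}, and estimate it on well-chosen balls. The Riesz case is harder, because we cannot truncate and the fractional gradient may charge $\partial\Omega$. To obtain the exact constant we blow up and apply a Liouville theorem, which is proved in Appendix~\ref{s:Liou}.

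\subsection*{Notation}
Throughout, $\alpha\in(0,1)$, $s:=1-\alpha$ and $\frac1p+\frac1q=1$, with $1<p<\infty$ unless stated otherwise. Balls $B(x,r)$ are closed, and functions on $\Omega$ are extended by zero. A function $\varphi\ge0$ is \emph{adapted to $(x,r)$} if $\supp\varphi\subset B(x,4r)$ and $\Lip\varphi\le1/r$. Such a function is at most $4$. For a linear functional $\Lambda$ on $\Lip_c(\R^n)$ we put
\[
\|\Lambda\|_{x,r}:=\sup\{|\Lambda(\varphi)|:\ \varphi\text{ adapted to }(x,r)\}.
\]
Every point of $\R^n\setminus\Sigma$ has an open neighborhood $U$ for which there are smooth probability densities $\eta_j$, supported in $B(0,1/j)$, with
\begin{equation}\label{eq:shift}
(U\cap\Omega)+\supp\eta_j\subset\Omega .
\end{equation}
At a graph point one shifts slightly upwards and takes the support small, using uniform continuity. We call $\int w(\cdot+h)\eta_j(h)\,dh$ the \emph{shifted mollifications} of $w$.

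\section{Bounded test fields in the Riesz sense}\label{s:R}

In this section $\Omega$ is bounded and open. For bounded Lipschitz $\varphi$ and $\Phi$ let
\[
D^\alpha\varphi(x)=\int(\varphi(y)-\varphi(x))k(y-x)\,dy,\qquad
\Div\Phi(x)=\int(\Phi(y)-\Phi(x))\cdot k(y-x)\,dy ,
\]
where $k(z)=c\,z|z|^{-n-1-\alpha}$ is normalized so that $D^\alpha$ has symbol $i\xi|\xi|^{\alpha-1}$. For $f\in L^1(\Omega)$,
\[
\Var(f;\Omega):=\sup\Big\{\int_\Omega f\Div\Phi\,dx:\ \Phi\in C_c^1(\R^n;\R^n),\ \|\Phi\|_\infty\le1\Big\}.
\]
If this is finite we write $f\in BV^\alpha_{00}(\Omega)$. The distribution $D^\alpha f$ is then a vector measure of total mass $\Var(f;\Omega)$. We write its Lebesgue decomposition as $\nabla^\alpha f\,\Le^n+D^\alpha_\sing f$.

\begin{definition}
The class $\mathcal R^q(\Omega)$ consists of all $\Phi\in L^\infty(\R^n;\R^n)$ for which there is $g\in L^q(\Omega)$ with $\int\Phi\cdot D^\alpha\varphi=-\int g\varphi$ for all $\varphi\in C_c^\infty(\Omega)$. We write $g=\Div\Phi$ in $\Omega$.
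\end{definition}

This class contains the bounded elements of $\XR$, the closure of $C_c^1(\R^n;\R^n)$ in the norm $\|\Phi\|_{L^q(\R^n)}+\|\Div\Phi\|_{L^q(\Omega)}$.

\begin{theorem}\label{th:R}
Let $\Omega$ be a bounded open set satisfying \eqref{R}. Then for every $f\in L^p(\Omega)$,
\begin{equation}\label{eq:Rsup}
\sup\Big\{\int_\Omega f\Div\Phi\,dx:\ \Phi\in\mathcal R^q(\Omega),\ \|\Phi\|_\infty\le1\Big\}=\Var(f;\Omega).
\end{equation}
More precisely, if $f\in BV^\alpha_{00}(\Omega)\cap L^p(\Omega)$ and $\Phi\in\mathcal R^q(\Omega)$, then
\begin{equation}\label{eq:RGG}
\Big|\int_\Omega f\Div\Phi\,dx+\int_{\R^n}\Phi\cdot\nabla^\alpha f\,dx\Big|\le\|\Phi\|_\infty\,|D^\alpha_\sing f|(\R^n).
\end{equation}
\end{theorem}

The proof rests on three lemmas. Fix a nonzero $f\in BV^\alpha_{00}(\Omega)$ and set $\sigma:=D^\alpha f$, $\mu:=|\sigma|$. Taking Fourier transforms gives the known facts (cf.\ \cite{SS,CS19})
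\begin{equation}\label{eq:rep}
f=\int K(\cdot-z)\cdot d\sigma(z),\qquad Df=|D|^s\sigma,\qquad\operatorname{curl}\sigma=0 .
\end{equation}
Here $|D|^s=(-\Delta)^{s/2}$, and $K(z)=c'z|z|^{\alpha-n-1}$ has symbol $-i\xi|\xi|^{-1-\alpha}$. For a unit vector $e$ let $\mu_e:=\mu-e\cdot\sigma\ge0$. We measure the size of $f$ by
\[
P(x,r):=r^{-\alpha}\int_{B(x,r)}|f|\,dz,\qquad
E(x,r):=r^{-\alpha}\int\frac{|f(z)|\,dz}{(1+|z-x|/r)^{n+1+\alpha}},
\]
and that of a measure $\lambda\ge0$ by
\[
\lambda^*(x,r):=\int\frac{d\lambda(z)}{(1+|z-x|/r)^{n+s}} .
\]
Note that $\lambda^*(x,r)\le\lambda^*(x,Lr)\le L^{n+s}\lambda^*(x,r)$ for $L\ge1$. Implicit constants in the lemmas depend only on $n$ and $\alpha$.

\begin{lemma}
For $x\in\R^n$, $0<r\le R$, $L\ge1$ and $|e|=1$,
\begin{gather}
\int_{B(x,r)}\int_{B(x,r)}|f(y)-f(y')|\,dy\,dy'\lesssim r^{n+\alpha}\mu^*(x,r),\label{eq:poinc}\\
R^{\alpha-n}P(x,R)\lesssim r^{\alpha-n}P(x,r)+\int_r^{2R}t^{\alpha-n}\mu^*(x,t)\frac{dt}t,\label{eq:grow}\\
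E(x,r)\lesssim\int_r^\infty\Big(\frac rt\Big)^{n+1}P(x,t)\frac{dt}t\lesssim L^\alpha P(x,Lr)+L^{-\alpha}\mu^*(x,r),\label{eq:E}\\
\mu^*(x,r)\lesssim\mu(B(x,r))+E(x,r)+\mu_e^*(x,r).\label{eq:rev}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{eq:poinc} insert the first formula of \eqref{eq:rep}. Use $|K(w)|\lesssim|w|^{\alpha-n}$ for $z\in B(x,2r)$, and $|DK(w)|\lesssim|w|^{-n-s}$ for the other $z$. By \eqref{eq:poinc}, the means of $|f|$ on $B(x,t)$ and $B(x,2t)$ differ by at most $Ct^{\alpha-n}\mu^*(x,t)$. Telescoping gives \eqref{eq:grow}.

The first inequality in \eqref{eq:E} is a decomposition into annuli. For the second, use $P(x,t)\le L^\alpha P(x,Lr)$ when $r\le t\le Lr$. When $t\ge Lr$, \eqref{eq:grow} gives
\[
P(x,t)\lesssim\Big(\frac t{Lr}\Big)^{n-\alpha}P(x,Lr)+\Big(\frac tr\Big)^{n+s}\mu^*(x,r).
\]

In \eqref{eq:rev} we may assume $x=0$ and $r=1$. Fix a nonzero smooth $\psi\ge0$ supported in $B(0,\frac12)$, and put $w=(1+|z|)^{-n-s}$. Then $\big||D|^s\psi\big|\lesssim w$ everywhere, and $-|D|^s\psi\gtrsim w$ outside $B(0,1)$. The claim follows since, by \eqref{eq:rep},
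\[
-\int|D|^s\psi\,d\mu=\int f\,\partial_e\psi\,dz-\int|D|^s\psi\,d\mu_e .\qedhere
\]
\end{proof}

\begin{lemma}\label{la:zero}
Let $G$ be the set of points at which $\{f=0\}$ has positive upper Lebesgue density.
\begin{enumerate}
\item[(a)] For $\Le^n$-a.e.\ $x\in G$ we have $E(x,r)=o(r^n)$ as $r\to0$.
\item[(b)] For $\mu$-a.e.\ $x\in G$ there are $r_j\to0$ with $\mu^*(x,r_j)\lesssim\mu(B(x,r_j))$ and $E(x,r_j)=o(\mu(B(x,r_j)))$.
\item[(c)] For every $x\in G$,
\[
\liminf_{r\to0}\frac{E(x,r)+\mu^*(x,r)}{(\mu+\Le^n)(B(x,r))}<\infty .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Divide a cube with center $y$ and side $2\ell$ into $N^n$ congruent subcubes. Call it \emph{$(N,\delta)$-even} if $\{f=0\}$ fills at least the fraction $\delta$ of each subcube. In that case \eqref{eq:poinc} gives $\int_{Q'}|f|\lesssim\delta^{-1}(\ell/N)^\alpha\mu^*(y',\ell/N)$ for each subcube $Q'$ with center $y'$. Summing the weights over the lattice of centers, we have $\sum_{y'}\mu^*(y',\ell/N)\lesssim\mu^*(y,\ell)$. Hence $P(y,\ell)\lesssim\delta^{-1}N^{-\alpha}\mu^*(y,\ell)$, and \eqref{eq:E} yields
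\begin{equation}\label{eq:even}
E(y,\ell/L)\lesssim\big(L^{n+1}\delta^{-1}N^{-\alpha}+L^{-\alpha}\big)\mu^*(y,\ell/L).
\end{equation}
For given $\delta$ the bracket can be made as small as we wish, by choosing first $L$ and then $N$.

(a) Almost every $x\in G$ is a density point of $\{f=0\}$ at which the maximal function of $\mu$ is finite. At such a point $\mu^*(x,r)=O(r^n)$, and for each $N$ all small cubes centered at $x$ are $(N,\frac12)$-even. Now use \eqref{eq:even}.

(b) We begin with an observation. Suppose that $\liminf_{r\to0}r^{-n}\mu(B(x,r))>0$, which holds $\mu$-a.e. Then for every finite measure $\lambda\ge 0$,
\begin{equation}\label{eq:tails}
\lambda(B(x,r))=o(\mu(B(x,r)))\quad\Longrightarrow\quad\lambda^*(x,r)=o(\mu^*(x,r)).
\end{equation}
Indeed, $\lambda^*(x,r)=(n+s)\int_0^\infty(1+t)^{-n-s-1}\lambda(B(x,rt))\,dt$, and for fixed $r_1>0$ the range $rt\ge r_1$ contributes $O(r^{n+s})$. In particular, at $\mu$-a.e.\ $x$ we have $\mu_e^*(x,r)=o(\mu^*(x,r))$ with $e=\frac{d\sigma}{d\mu}(x)$. By \eqref{eq:rev} it thus suffices to prove $\liminf_{r\to0}E/\mu^*=0$ at $\mu$-a.e.\ point of $G$.

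If this fails, there are $\eps,r_0>0$ such that the closed set
\[
A:=\{x:\ E(x,r)\ge\eps\mu^*(x,r)\text{ for all }r<r_0\}
\]
satisfies $\mu(A\cap G)>0$. By differentiation of measures we find $x\in A\cap G$ and $e$ such that \eqref{eq:tails} applies to $\lambda:=\mu_e+\mu|_{\R^n\setminus A}$. Take $\delta>0$ and cubes $Q_j$ centered at $x$, of side $\rho_j\to0$, of which $\{f=0\}$ fills at least the fraction $2\delta$. Let $\eps'>0$ be small, and choose $L,N$ so that the right-hand side of \eqref{eq:even}, with its constant, is at most $\eps'\mu^*(y,\ell/L)$.

If a cube with fraction at least $2\delta$ is not $(N,\delta)$-even, then in one of its subcubes the fraction is larger by at least $\delta N^{-n}$. Starting from $Q_j$, we therefore reach an even cube in at most $N^n/\delta$ steps. This gives $y_j\in Q_j$ and $t_j\in[c\rho_j,\rho_j]$, with $c>0$ independent of $j$, such that
\[
E(y_j,t_j)\le\eps'\mu^*(y_j,t_j).
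\]
The weights belonging to $(y_j,t_j)$ and to $(x,\rho_j)$ are comparable uniformly in $j$. Hence $\lambda^*(y_j,t_j)=o(\mu^*(y_j,t_j))$. If $\eps'$ is small and $j$ is large, \eqref{eq:rev} gives $\mu^*(y_j,t_j)\lesssim\mu(B(y_j,t_j))$. On the other hand $\mu(B(y_j,t_j)\setminus A)\lesssim\lambda^*(y_j,t_j)$. So for large $j$ the ball $B(y_j,t_j)$ contains a point $x'\in A$. At this point $E(x',t_j)\lesssim\eps'\mu^*(x',t_j)$, which is a contradiction if $\eps'$ is small compared to $\eps$.

(c) Take $\delta\in(0,1)$ and $\rho_j\to0$ with $|\{f=0\}\cap B(x,\rho_j)|\ge\delta\rho_j^n$. Apply Lemma~\ref{la:radii} to $\mu+\Le^n$ with $\tau=n+s/2$, and let $m_j:=(\mu+\Le^n)(B(x,r_j))$. Since $\tau<n+s$, we have $\mu^*(x,R)\lesssim(R/r_j)^\tau m_j$ for all $R\ge\rho_j$. By \eqref{eq:poinc}, $P(x,\rho_j)\lesssim\delta^{-1}\mu^*(x,\rho_j)$. Thus \eqref{eq:grow} gives $P(x,R)\lesssim\delta^{-1}(R/r_j)^\tau m_j$ for $R\ge\rho_j$, and \eqref{eq:E} gives $E(x,r_j)\lesssim\delta^{-1}m_j$.
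\end{proof}

For $\Phi\in L^\infty(\R^n;\R^n)$ and $\varphi\in\Lip_c(\R^n)$ define
\begin{equation}\label{eq:Lam}
\Lambda_{f,\Phi}(\varphi):=-\int f(z)\int(\varphi(y)-\varphi(z))\,\Phi(y)\cdot k(y-z)\,dy\,dz .
\end{equation}
The inner integral is bounded by $C_\varphi\|\Phi\|_\infty(1+|z|)^{-n-\alpha}$. So \eqref{eq:Lam} makes sense for every $f\in L^1((1+|z|)^{-n-\alpha}dz)$. It passes to the limit if $f_j\to f$ in this space and $\Phi_j\to\Phi$ weakly* in $L^\infty$, and it is stable under mollification of $\varphi$. If $\Phi$ is smooth with bounded derivatives, the inner integral is $\Div(\varphi\Phi)-\varphi\Div\Phi$, so that
\begin{equation}\label{eq:smooth}
\Lambda_{f,\Phi}=\Phi\cdot\sigma+f\Div\Phi\,\Le^n .
\end{equation}

\begin{lemma}\label{la:key}
Let $\|\Phi\|_\infty\le1$, let $\varphi\ne0$ be adapted to $(x,r)$, and put $\bar\Phi:=\int\varphi\Phi/\int\varphi$. Then
\[
\Big|\Lambda_{f,\Phi}(\varphi)-\bar\Phi\cdot\int\varphi\,d\sigma\Big|\lesssim E(x,r).
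\]
In particular $\|\Lambda_{f,\Phi}\|_{x,r}\lesssim\mu(B(x,4r))+E(x,r)$.
\end{lemma}

\begin{proof}
By \eqref{eq:smooth} the left-hand side is $|\Lambda_{f,\Psi}(\varphi)|$, where $\Psi=\Phi-\bar\Phi$. The inner integral in \eqref{eq:Lam} is $O(r^{-\alpha})$ for all $z$. Since $\int\varphi\Psi=0$, for $|z-x|>8r$ it equals
\[
\int\varphi(y)\Psi(y)\cdot\big(k(y-z)-k(x-z)\big)\,dy=O\big(r^{n+1}|z-x|^{-n-1-\alpha}\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:R}]
Identity \eqref{eq:Rsup} follows from \eqref{eq:RGG}. Let $\|\Phi\|_\infty\le1$, $\Lambda:=\Lambda_{f,\Phi}$, $\mu_\sing:=|D^\alpha_\sing f|$ and $h:=f\Div\Phi+\Phi\cdot\nabla^\alpha f\in L^1(\R^n)$. We prove that
\begin{equation}\label{eq:goal}
\Big|\Lambda(\varphi)-\int\varphi h\,dx\Big|\le\int|\varphi|\,d\mu_\sing\qquad\text{for all }\varphi\in\Lip_c(\R^n).
\end{equation}
This implies \eqref{eq:RGG}, because $\Lambda(\zeta(\cdot/R))=O(R^{-\alpha})$ for a fixed cutoff function $\zeta$. Fix $d\in(n-1,n-\alpha)$ with $\Ha^d(\Sigma_1)=0$. Constants may now depend on $d$.

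\smallskip
\underline{Step 1: away from $\Sigma$.}
Let $U$ be as in \eqref{eq:shift}, and let $\Phi_j$ and $g_j$ be the shifted mollifications of $\Phi$ and of $g=\Div\Phi\in L^q(\Omega)$. Then $\Div\Phi_j=g_j$ in $U\cap\Omega$. Moreover $g_j\to g$ in $L^q$, $\|\Phi_j\|_\infty\le1$, and $\Phi_j\to\Phi$ weakly*. Passing to the limit in \eqref{eq:smooth} proves \eqref{eq:goal} for $\varphi\in\Lip_c(U)$.

\smallskip
\underline{Step 2: $\Lambda$ is a measure.}
Let $\nu:=\mu+(1+|h|)\Le^n$, and consider the property
\begin{equation}\label{eq:goodpt}
\|\Lambda\|_{x,r}\le C\nu(B(x,r))\quad\text{for arbitrarily small }r,
\end{equation}
with a large $C=C(n,\alpha)$. By Lemma~\ref{la:radii} with $\tau=n+1$, every $x$ has arbitrarily small radii with $\nu(B(x,4r))\le4^{n+1}\nu(B(x,r))$. So Step 1 gives \eqref{eq:goodpt} for $x\notin\Sigma$.

Since $f=0$ outside $\Omega$, we have $\Sigma\setminus\Sigma_1\subset G$. By Lemma~\ref{la:key}, \eqref{eq:goodpt} holds wherever (a) or (b) of Lemma~\ref{la:zero} does. The remaining points of $G$ form a $\nu$-null set $Z$. By (c), on $Z$ we have \eqref{eq:goodpt} with a constant depending on $x$. Let $\nu'\ll\nu$ be given by Lemma~\ref{la:aux}(i) for $Z$.

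For $\Sigma_1$ take the measure $\omega$ of Lemma~\ref{la:aux}(ii), and let $\eps>0$. If $\mu(B(x,R))\le(R/r)^dm$ for all $R\ge r$, then \eqref{eq:rep} and $d<n-\alpha$ give
\begin{equation}\label{eq:lowdim}
P(x,R)\lesssim\int\Big(1+\frac{|z-x|}R\Big)^{\alpha-n}d\mu(z)\lesssim\Big(\frac Rr\Big)^dm\qquad(R\ge r).
\end{equation}
Hence $\|\Lambda\|_{x,r}\lesssim m$ by \eqref{eq:E} and Lemma~\ref{la:key}. By Lemma~\ref{la:radii} with $\tau=d$, at each $x\in\Sigma_1$ this applies for arbitrarily small $r$, with $m=(\mu+\eps\omega)(B(x,r))$.

Thus Lemma~\ref{la:cover} applies to the measure $C\nu+\nu'+C\eps\omega$, with $C$ independent of $\eps$. Letting $\eps\to0$, we see that $\Lambda$ is a Radon measure, absolutely continuous with respect to $\nu$. Write
\[
\Lambda=\lambda\,\Le^n+\theta\,\mu_\sing .
\]
We must show that $\lambda=h$ a.e.\ and that $|\theta|\le1$ $\mu_\sing$-a.e. Outside $\Sigma$ this is Step 1. Note that for $\mu_\sing$-a.e.\ $x$, with $e=\frac{d\sigma}{d\mu}(x)$,
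\begin{equation}\label{eq:diff}
\big(|\Lambda-\theta(x)\mu|+|\sigma-e\mu|\big)(B(x,r))=o\big(\mu(B(x,r))\big).
\end{equation}

\smallskip
\underline{Step 3: the set $\Sigma\setminus\Sigma_1$.}
Use Lemma~\ref{la:key} with $\varphi=(1-|\cdot-x|/(4r))_+$. Dividing by $\int\varphi\,dx$ and using Lemma~\ref{la:zero}(a), we get $\lambda=\Phi\cdot\nabla^\alpha f=h$ at a.e.\ point of $\Sigma\setminus\Sigma_1$, that is, at a.e.\ point of $\Sigma$. Along the radii of Lemma~\ref{la:zero}(b) we have $\mu(B(x,4r))\lesssim\int\varphi\,d\mu$. Dividing by $\int\varphi\,d\mu$ and using \eqref{eq:diff}, we get $|\theta|\le1$ at $\mu_\sing$-a.e.\ point of $\Sigma\setminus\Sigma_1$.

\smallskip
\underline{Step 4: blow-up on $\Sigma_1$.}
Since $\Ha^d(\Sigma_1)=0$, we have $\limsup_{r\to0}r^{-d}\mu(B(x,r))=\infty$ at $\mu$-a.e.\ $x\in\Sigma_1$, see \cite[Theorem 6.9]{Mat}. Suppose that \eqref{eq:diff} holds at such a point with $|\theta(x)|>1$. After a rigid motion, and possibly a change of sign of $\Phi$, we have $x=0$, $e=e_1$ and $\theta:=\theta(0)>1$.

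Take $r_j$ from Lemma~\ref{la:radii} for $\mu$ and $\tau=d$. Put $m_j=\mu(B(0,r_j))$ and
\[
f_j=\frac{r_j^{n-\alpha}}{m_j}f(r_j\cdot),\qquad\sigma_j=\frac{\sigma(r_j\cdot)}{m_j},\qquad\mu_j=|\sigma_j|,\qquad\Phi_j=\Phi(r_j\cdot).
\]
Then $f_j=K*\sigma_j$, $\Lambda_{f_j,\Phi_j}=\Lambda(r_j\cdot)/m_j$ and $\Lambda_{f_j,e_1}=e_1\cdot\sigma_j$. Also $\mu_j(B(0,1))=1$, and $\mu_j(B(0,R))\le R^d$ for $R\ge1$. Along a subsequence, $\mu_j\to\mu_\infty\ne0$ and $\Phi_j\to\Phi_\infty$ weakly*. By \eqref{eq:diff}, $\sigma_j\to e_1\mu_\infty$ and $\Lambda_{f_j,\Phi_j}\to\theta\mu_\infty$.

Split $K$ into a piece of small $L^1$-norm, a continuous piece of compact support, and a tail. The contribution of the tail is locally uniformly small because $d<n-\alpha$. It follows that $f_j\to f_\infty:=K*(e_1\mu_\infty)$ in $L^1_{loc}$. By \eqref{eq:lowdim} the convergence holds in $L^1((1+|z|)^{-n-\alpha}dz)$. Therefore $\Lambda_{f_\infty,e_1}=\mu_\infty$, and
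\[
\Lambda_{f_\infty,\Psi}=0\qquad\text{for }\Psi:=\theta e_1-\Phi_\infty,\qquad\text{where }\Psi\cdot e_1\ge\theta-1>0 .
\]

Since $e_1\mu_\infty$ is curl free, $\mu_\infty=m\otimes\Le^{n-1}$ for a measure $m$ on $\R$. It satisfies $m([-R,R])\lesssim R^{d-n+1}$ for $R\ge1$, and $0<d-n+1<s$. Consequently $f_\infty(z)=u(z_1)$ with $|u(x)|\lesssim\int|x-t|^{-s}dm(t)$.

The fields $\Psi$ with $\Lambda_{f_\infty,\Psi}=0$ form a weak* closed space that is invariant under translations orthogonal to $e_1$. Averaging these translates over large cubes and passing to a weak* limit, we may assume that $\Psi$ depends only on $z_1$. The bound $\psi:=\Psi\cdot e_1\ge\theta-1$ is preserved. Now test with $\varphi(z_1)\zeta(z')$, where $\int\zeta=1$. Substitute $y=z+w$ in \eqref{eq:Lam} and integrate first in $z'$, then in $w'$. Since $\int k(w)\,dw'=c\,w_1|w_1|^{-2-\alpha}e_1$, we obtain \eqref{eq:Liou}. Proposition~\ref{pr:Liou} gives $u=0$. Hence $\mu_\infty=\Lambda_{f_\infty,e_1}=0$, a contradiction.
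\end{proof}

\begin{corollary}\label{co:R}
Let $\Omega$ be a bounded open set satisfying \eqref{R}. For $f\in BV^\alpha_{00}(\Omega)\cap L^p(\Omega)$ there are $f_j\in C_c^\infty(\Omega)$ with $f_j\to f$ in $L^p(\Omega)$ and $\|D^\alpha f_j\|_{L^1(\R^n)}\to\Var(f;\Omega)$.
\end{corollary}

\begin{proof}
Let $F(\varphi)=\|D^\alpha\varphi\|_{L^1}$ on $C_c^\infty(\Omega)$, and $F=\infty$ elsewhere in $L^p(\Omega)$. By Hahn--Banach, the continuous linear minorants of $F$ are the functions $\Div\Phi$ with $\Phi\in\mathcal R^q(\Omega)$ and $\|\Phi\|_\infty\le1$. As $F$ is sublinear, its lower semicontinuous envelope is the left-hand side of \eqref{eq:Rsup}.
\end{proof}

\section{Bounded test fields in the Gagliardo sense}\label{s:G}

Now $\Omega$ may be unbounded. A \emph{field} is a measurable function $\Phi$ on $\Omega\times\Omega$ with $\Phi(x,y)=-\Phi(y,x)$. We write $L^t_{od}$ for $L^t(\Omega\times\Omega,|x-y|^{-n}dx\,dy)$ and $\langle\cdot,\cdot\rangle$ for the associated pairing. For functions $f$ and fields $\Phi\in C_c^1(\Omega\times\Omega)$,
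\[
\da f(x,y):=\frac{f(x)-f(y)}{|x-y|^\alpha},\qquad\dv\Phi(x):=-2\int_\Omega\frac{\Phi(x,y)}{|x-y|^{n+\alpha}}\,dy .
\]
Thus $[f]_{W^{\alpha,1}(\Omega)}=\|\da f\|_{L^1_{od}}$. The variation $\var(f;\Omega)$ is the supremum of $\int f\dv\Phi$ over fields $\Phi\in C_c^\infty(\Omega\times\Omega)$ with $\|\Phi\|_\infty\le1$. The space $bv^\alpha(\Omega)$ carries the norm $\|f\|_{L^1}+\var(f;\Omega)$.

\begin{definition}
For $1<q\le\infty$, the class $\mathcal G^q(\Omega)$ consists of all bounded fields $\Phi$ for which there is $g\in L^q(\Omega)$ with
\begin{equation}\label{eq:Gdef}
\int_\Omega g\varphi\,dx+\langle\Phi,\da\varphi\rangle=0\qquad\text{for all }\varphi\in C_c^\infty(\R^n).
\end{equation}
We write $g=\dv\Phi$.
\end{definition}

In other words, $\dv\Phi=g$ holds in $\R^n$ after extension by zero. By mollification \eqref{eq:Gdef} extends to $\varphi\in\Lip_c(\R^n)$. For $q<\infty$ the class contains the bounded elements of $\XG$, the closure of the fields in $C_c^1(\Omega\times\Omega)$ in the norm $\|\Phi\|_{L^q_{od}}+\|\dv\Phi\|_{L^q(\Omega)}$.

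\begin{theorem}\label{th:G}
Let $\Omega$ be an open set satisfying \eqref{G}, and let $1\le p<\infty$. Then for every $f\in L^p(\Omega)$,
\begin{equation}\label{eq:Gsup}
\sup\Big\{\int_\Omega f\dv\Phi\,dx:\ \Phi\in\mathcal G^q(\Omega),\ \|\Phi\|_\infty\le1\Big\}=\var(f;\Omega)=[f]_{W^{\alpha,1}(\Omega)} .
\end{equation}
More precisely, for $\Phi\in\mathcal G^q(\Omega)$ the formula
\begin{equation}\label{eq:GGG}
\int_\Omega f\dv\Phi\,dx=-\langle\Phi,\da f\rangle
\end{equation}
holds if $\da f\in L^1_{od}$. It also holds if $\da f\in L^1_{od}+L^p_{od}$ and $\Phi\in L^q_{od}$.
\end{theorem}

\begin{remark}\label{rem:old}
Both sides of \eqref{eq:old} pass to the limit when an open set is exhausted by smooth open subsets. Hence the case $p=1$ gives back \cite[Theorem 3.4]{ADJS} on every open set. That theorem is not used below.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:G}]
For smooth fields supported off the diagonal, \eqref{eq:GGG} is Fubini's theorem. Since $\da f$ is locally integrable there, these fields already give $[f]_{W^{\alpha,1}(\Omega)}\le\var(f;\Omega)$. So \eqref{eq:Gsup} follows from \eqref{eq:GGG}.

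We treat the two cases together. Let $t=1$ or $t=p$, and assume $\da f=F_1+F_2$ with $F_1\in L^1_{od}$, $F_2\in L^t_{od}$, and $\Phi\in L^{t'}_{od}$. Then $\Phi\,\da f\in L^1_{od}$. Replacing $f$ by $\sgn(f)\min\{(|f|-1/M)_+,M\}$ does not increase $|\da f|$. By dominated convergence we may therefore assume $f\in L^1\cap L^\infty$, and we normalize $|f|,|\Phi|\le1$. With $g=\dv\Phi$ put
\[
\mathcal B(w):=\int_\Omega wg\,dx+\langle\Phi,\da w\rangle,\qquad\Lambda(\varphi):=\mathcal B(\varphi f)\quad\text{for }\varphi\in\Lip_c(\R^n).
\]
We will use the product rule
\begin{equation}\label{eq:prod}
\da(\varphi w)(x,y)=\varphi(y)\,\da w(x,y)+w(x)\,\da\varphi(x,y).
\end{equation}
For $w=f$ and a cutoff $\varphi=\zeta(\cdot/R)$, the last term has $L^1_{od}$-norm $O(R^{-\alpha})$. Hence $\Lambda(\zeta(\cdot/R))\to\mathcal B(f)$, and it suffices to prove $\Lambda=0$.

\smallskip
\underline{Step 1: away from $\Sigma$.}
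Let $U$ be as in \eqref{eq:shift}, let $\varphi\in\Lip_c(U)$, and let $f_j$ be the shifted mollifications of $f$. Then $f_j\to f$ in $L^1\cap L^p$. On $(U\cap\Omega)^2$, the function $\da f_j$ is an average of translates of $\chi_{\Omega\times\Omega}\da f$ by vectors $(h,h)$. These translations preserve $|x-y|^{-n}dx\,dy$, so $\da f_j\to\da f$ there in $L^1_{od}+L^t_{od}$.

Apply \eqref{eq:prod} to $w=f_j-f$. The second term, and the first term for $x\notin U$, have $L^1_{od}$-norm at most $C_\varphi\|f_j-f\|_{L^1}$. Hence $\Lambda(\varphi)=\lim_j\mathcal B(\varphi f_j)=0$ by \eqref{eq:Gdef}.

\smallskip
\underline{Step 2: an estimate on balls.}
Let $\nu:=v\Le^n$, where
\[
v(x):=1+|g(x)|+\chi_\Omega(x)\int_\Omega\big(|\Phi\,\da f|+|F_1|+|F_2|^t\big)(x,y)\,\frac{dy}{|x-y|^n}.
\]
This is a Radon measure with $\nu(B(0,R))=O(R^n)$ as $R\to\infty$. Let $\varphi$ be adapted to $(x_0,r)$ and let $|c|\le1$. Since $\mathcal B(\varphi)=0$, we have $\Lambda(\varphi)=\mathcal B(\varphi(f-c))$. The integrand of the double integral is symmetric, and it vanishes unless $x$ or $y$ lies in $B(x_0,4r)$. We may thus restrict to $x\in B(x_0,4r)$ at the cost of a factor two, and \eqref{eq:prod} gives
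\begin{equation}\label{eq:Gball}
\|\Lambda\|_{x_0,r}\lesssim\nu(B(x_0,4r))+r^{-\alpha}\int_{\Omega\cap B(x_0,4r)}|f-c|\,dx .
\end{equation}

\smallskip
\underline{Step 3: points of $\Sigma\setminus\Sigma_0$.}
At such a point $x_0$ there are $\delta>0$ and $\rho_j\to0$ such that $A_j:=\Omega\cap B(x_0,\rho_j)$ has measure at least $\delta\rho_j^n$. Take $r_j$ from Lemma~\ref{la:radii} for $\nu$ and $\tau=n+1$, and let $c$ be the mean of $f$ on $A_j$. For $x\in A_j$ and $y\in\Omega\cap B(x_0,4r_j)$ we have $|x-y|\le5r_j$ and
\[
|f(x)-f(y)|\le(5r_j)^\alpha\big(1+|F_1|+|F_2|^t\big)(x,y).
\]
So the last term of \eqref{eq:Gball}, at $r=r_j$, is bounded by a constant times
\[
\frac{r_j^n}{|A_j|}\int_{A_j}v\,dx\le\frac1\delta\Big(\frac{r_j}{\rho_j}\Big)^n\nu(B(x_0,\rho_j))\le\frac1\delta\,\nu(B(x_0,r_j)).
\]
Hence $\|\Lambda\|_{x_0,r_j}\lesssim(1+\delta^{-1})\nu(B(x_0,r_j))$.

\smallskip
\underline{Step 4: points of $\Sigma_0$.}
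Let $\omega$ be given by Lemma~\ref{la:aux}(iii) for $\Sigma_0$ and $d=n-\alpha$, and let $\eps>0$. For $x_0\in\Sigma_0$ choose $\delta>0$ and $\rho_j\to0$ with $\omega(B(x_0,\rho_j))\ge\delta\rho_j^{n-\alpha}$. Apply Lemma~\ref{la:radii} to $\nu+\eps\omega$ with $\tau=n+1$. Then $m_j:=(\nu+\eps\omega)(B(x_0,r_j))$ satisfies
\[
m_j\ge\eps\delta r_j^{n-\alpha},\qquad\nu(B(x_0,4r_j))\le4^{n+1}m_j .
\]
For $c=0$ the last term of \eqref{eq:Gball} is $o(r^{n-\alpha})$, because $\Omega$ has density zero at $x_0$. Thus $\|\Lambda\|_{x_0,r_j}\le Cm_j$ for large $j$, with $C=C(n,\alpha)$.

\smallskip
\underline{Step 5: conclusion.}
Almost every point of $\Sigma$ lies in $\Sigma_0$, so $|\Sigma|=0$ by \eqref{G}. Let $\nu'$ be given by Lemma~\ref{la:aux}(i) for $\nu$ and $Z=\Sigma$. By Steps 1, 3 and 4, Lemma~\ref{la:cover} applies to the measure $\eps(\nu'+C\omega)$ for every $\eps>0$. Hence $\Lambda=0$.
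\end{proof}

The next statement is obtained in \cite[Corollary 3.12]{ADJS} for bounded Lipschitz sets.

\begin{corollary}
If $\Omega$ satisfies \eqref{G}, the restrictions of functions in $C_c^\infty(\R^n)$ are dense in $bv^\alpha(\Omega)$.
\end{corollary}

\begin{proof}
A bounded functional on $bv^\alpha(\Omega)=W^{\alpha,1}(\Omega)$ has the form $f\mapsto\int fg+\langle\Phi,\da f\rangle$ with $g$ and the field $\Phi$ bounded. If it vanishes on $C_c^\infty(\R^n)$, then $\Phi\in\mathcal G^\infty(\Omega)$ and $g=\dv\Phi$. By \eqref{eq:GGG} the functional is zero.
\end{proof}

\section{Boundaries of critical dimension}\label{s:ex}

We now show that the number $n-\alpha$ in \eqref{R} and \eqref{G} cannot be improved, even for the smaller classes of fields used in \cite{ADJS}.

\begin{theorem}\label{th:ex}
For every $n\ge1$ there are a bounded open set $\Omega\subset\R^n$ with $\dim_\Ha\partial\Omega=n-\alpha$ and a function $f\in L^\infty(\Omega)$ with $\Var(f;\Omega)<\infty$ such that, for all $q\in(1,\infty)$,
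\[
\sup\Big\{\int_\Omega f\Div\Phi\,dx:\ \Phi\in\XR,\ \|\Phi\|_\infty\le1\Big\}=\infty .
\]
For $n\ge2$ the same holds, on another set, with $\var$, $\dv$ and $\XG$. For $n\ge2$ both sets are connected.
\end{theorem}

The first set is a ``Swiss cheese'' of the kind familiar from rational approximation. The second is in the spirit of the fractal examples for the Lavrentiev gap in \cite{BDS}. In each case it suffices to find fields $\Phi_j$ in the completion with $\|\Phi_j\|_\infty\to0$ whose divergences have integral one against $f$.

\begin{proof}
Both examples use the same Cantor set. Put
\[
\kappa:=2+\frac{4(n-\alpha)}\alpha,\qquad t_j:=1+\frac j{j_0},\qquad\ell_j^{n-\alpha}:=2^{-nj}t_j^\kappa,\qquad\lambda_j:=\frac{\ell_{j+1}}{\ell_j}.
\]
For large $j_0$ we have $2^{-n/(n-\alpha)}\le\lambda_j\le\lambda_0<\frac12$. Let $Q_0=[-\frac12,\frac12]^n$ be the cube of generation $0$. A cube $Q=x_Q+\ell_jQ_0$ of generation $j$ has the children $x_Q+\ell_jz+\ell_{j+1}Q_0$, where $z\in\{\pm\frac14\}^n$. The $2^{nj}$ cubes of generation $j$ have mutual distances $\gtrsim\ell_j$. Let $S$ be the limit set, and let $\omega$ be the probability measure that gives each of these cubes the mass $2^{-nj}$. Since $\omega(B(x,\ell_j))\lesssim2^{-nj}\le\ell_j^{n-\alpha}$, and $2^{nj}\ell_j^d\to0$ for $d>n-\alpha$, we have $\dim_\Ha S=n-\alpha$. Below, $c>0$ is a small fixed constant.

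\smallskip
\underline{Riesz-type.}
We take $c$ so small that $B(x_Q,2c\ell_j)$ lies in $Q$ and misses the children of $Q$. Let $r_j:=c(2^{-nj}t_j^{-2})^{1/(n-\alpha)}\le c\ell_j$. To obtain $\Omega$, remove from $\{|x|<n\}$ the set $S$ and, for each $j$ and each $Q$ of generation $j$, the ball $B(x_Q,r_j)$. This is an open set whose boundary consists of $S$ and countably many spheres. For $n\ge2$ it is connected, being an increasing union of complements in a ball of finitely many disjoint compact convex sets. For $f=\chi_\Omega$,
\[
\Var(f;\Omega)\lesssim[f]_{W^{\alpha,1}(\R^n)}\lesssim1+\sum_j2^{nj}r_j^{n-\alpha}<\infty .
\]

Let $a_j\lesssim2^{-nj}\ell_j^{-n}$ be a smooth probability density with mass $2^{-nj}$ in each shell $\{c\ell_j<|x-x_Q|<2c\ell_j\}\subset\Omega$ of generation $j$. Let $b_j\lesssim2^{-nj}r_j^{-n}$ be one with mass $2^{-nj}$ in each removed ball of generation $j$. With $K$ from \eqref{eq:rep}, set
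\[
\Phi_j:=K*(a_j-\omega),\qquad\Psi_j:=K*(b_j-\omega).
\]
Both $a_j-\omega$ and $b_j-\omega$ have total mass zero on each $Q$ of generation $j$. So a cube with $|x-x_Q|>n\ell_j$ contributes $O(2^{-nj}\ell_j|x-x_Q|^{\alpha-n-1})$ at $x$, and these terms sum to $O(t_j^{-\kappa})$. There are boundedly many other cubes. On each of them, $a_j$ contributes $O(t_j^{-\kappa})$, $b_j$ contributes $O(2^{-nj}r_j^{\alpha-n})=O(t_j^2)$, and $\omega$ contributes $O(\sum_{i\ge j}t_i^{-\kappa})$. Using also $\|K(\cdot-h)-K\|_{L^1}=C|h|^\alpha$, we find
\[
\|\Phi_j\|_\infty\to0,\qquad\|\Psi_j\|_\infty\lesssim t_j^2,\qquad\|\Psi_j\|_{L^1}\lesssim\ell_j^\alpha .
\]
As $\ell_j$ decays exponentially, $\Psi_j\to0$ in $L^q(\R^n)$.

The field $\Phi_j-\Psi_i=K*(a_j-b_i)$ is smooth and, together with its gradient, is $O(|x|^{\alpha-n-1})$. It therefore lies in $W^{1,q}(\R^n)\subset\XR$. Its divergence is $a_j-b_i$, which equals $a_j$ in $\Omega$. Letting $i\to\infty$ shows that $\Phi_j\in\XR$ and $\int_\Omega f\Div\Phi_j=1$.

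\smallskip
\underline{Gagliardo-type.}
We build two thin trees that both end on $S$. Fix $h\in(\lambda_0/2,\frac14)$. For $z=(z',z_n)\in\{\pm\frac14\}^n$ put $z''=(1+4h)z'$, and consider the polygonal paths with vertices
\begin{align*}
+:\quad&(0,\tfrac12),\ (0,z_n+h),\ (z',z_n+h),\ (z',z_n+\tfrac{\lambda_j}2),\\
-:\quad&(0,-\tfrac12),\ (0,-\tfrac14-h),\ (z'',-\tfrac14-h),\ (z'',z_n-h),\ (z',z_n-h),\ (z',z_n-\tfrac{\lambda_j}2).
\end{align*}
For $Q$ of generation $j$, let $T_Q^\pm$ be the image under $x\mapsto x_Q+\ell_jx$ of the union of the paths of sign $\pm$. The set $T_Q^+$ joins the center of the top face of $Q$ to the centers of the top faces of its children. It has no other points on $\partial Q$ or in the children. The same holds for $T_Q^-$ with bottom faces, and $T_Q^+\cap T_Q^-=\emptyset$. Since the $\lambda_j$ range in a compact interval on which these properties persist,
\begin{equation}\label{eq:sep}
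\dist(T_Q^\pm,T_{Q'}^\mp)\gtrsim\ell_j\qquad\text{for every $Q'$ of generation at least $j$.}
\end{equation}

Let $\eps_j:=c\,\ell_jt_j^{-4/\alpha}$, so that $2^{nj}\eps_j^{n-\alpha}\approx t_j^2$. Let $\Omega^\pm$ be the union of the open $\eps_j$-neighborhoods of all the sets $T_Q^\pm$. Those belonging to $Q$ and to its descendants have total volume $O(\ell_j\eps_j^{n-1})$, because $2\lambda_0<1$. For small $c$, \eqref{eq:sep} and $n\ge2$ therefore give
\[
\int_{\Omega^+}\int_{\Omega^-}\frac{dy\,dx}{|x-y|^{n+\alpha}}\lesssim\sum_j2^{nj}\frac{(\ell_j\eps_j^{n-1})^2}{\ell_j^{n+\alpha}}\approx\sum_jt_j^2\Big(\frac{\eps_j}{\ell_j}\Big)^{n-2+\alpha}\lesssim\sum_jt_j^{-2}<\infty .
\]
Let $N$ be a thin open neighborhood of a polygonal arc that joins $(0,\pm\frac12)$ outside $Q_0$, with $\dist(N,S)>0$. Put $\Omega:=\Omega^+\cup\Omega^-\cup N$ and $f:=\chi_{\Omega^+\cup N}$. Then $\Omega$ is connected, and $\partial\Omega$ is the union of $S$ and a set of dimension $n-1$. As $\chi_N\in W^{\alpha,1}(\R^n)$, we have $\var(f;\Omega)=[f]_{W^{\alpha,1}(\Omega)}<\infty$.

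A \emph{bump of size $\eps$} is a translate of the standard mollifier with support of diameter $\eps$. For two bumps $\rho,\rho'$ in $\Omega$, the field
\[
[\rho,\rho'](x,y):=\tfrac12|x-y|^{n+\alpha}\big(\rho(x)\rho'(y)-\rho'(x)\rho(y)\big)
\]
lies in $C_c^1(\Omega\times\Omega)$ and has divergence $\rho'-\rho$. If the sizes are comparable to $\eps$ and both supports lie in a set of diameter $L$, its supremum norm is $O(L^{n+\alpha}\eps^{-2n})$ and its $L^1_{od}$-norm is at most $L^\alpha$.

For $Q$ of generation $j$ let $\rho_Q^\pm$ be the bumps of size $\eps_j$ at the centers of its top and bottom faces. Let $\rho_j^\pm:=2^{-nj}\sum_Q\rho_Q^\pm$. Join $\rho_Q^\pm$ to $\rho_{Q'}^\pm$, for each child $Q'$, by a chain of $O(\ell_j/\eps_j)$ bumps of size $\eps_j$ along the corresponding path, with steps $O(\eps_j)$ and bounded overlap. Let $G_j^\pm$ be $2^{-n(j+1)}$ times the sum of $[\rho,\rho']$ over all consecutive pairs in these chains. Let $H_j:=2^{-nj}\sum_Q[\rho_Q^-,\rho_Q^+]$. Then
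\begin{align*}
\dv G_j^\pm&=\rho_{j+1}^\pm-\rho_j^\pm,&\|G_j^\pm\|_\infty&\lesssim t_j^{-2},&\|G_j^\pm\|_{L^1_{od}}&\lesssim t_j^{4/\alpha}\ell_j^\alpha,\\
\dv H_j&=\rho_j^+-\rho_j^-,&\|H_j\|_\infty&\lesssim t_j^{4(n+\alpha)/\alpha},&\|H_j\|_{L^1_{od}}&\lesssim\ell_j^\alpha .
\end{align*}
By interpolation, the $L^q_{od}$-norms of these fields decay exponentially. For every $l>j$, the field $H_l-\sum_{i=j}^{l-1}(G_i^+-G_i^-)$ has divergence $\rho_j^+-\rho_j^-$. Letting $l\to\infty$, we see that
\[
\Phi_j:=-\sum_{i\ge j}(G_i^+-G_i^-)
\]
belongs to $\XG$ and has the same divergence. Finally $\|\Phi_j\|_\infty\to0$, and $\int_\Omega f\dv\Phi_j=1$ for large $j$.
\end{proof}

\section{Image denoising and the predual problem}\label{s:den}

We first remove convexity from \cite[Propositions 4.4 and 4.8]{ADJS}.

\begin{proposition}\label{pr:dens}
Let $\beta>0$ and $1<q<\infty$.
\begin{enumerate}
\item[(i)] Let $\Omega$ be bounded and satisfy \eqref{R}. Every $\Phi\in\mathcal R^q(\Omega)\cap L^q(\R^n;\R^n)$ with $\|\Phi\|_\infty\le\beta$ is a limit, in the norm of $\XR$, of fields in $C_c^\infty(\R^n;\R^n)$ bounded by $\beta$.
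\item[(ii)] Let $\Omega$ satisfy \eqref{G}. Every $\Phi\in\mathcal G^q(\Omega)\cap L^q_{od}$ with $\|\Phi\|_\infty\le\beta$ is a limit, in the norm of $\XG$, of fields in $C_c^\infty(\Omega\times\Omega)$ bounded by $\beta$.
\end{enumerate}
Both conclusions fail on the respective sets of Theorem~\ref{th:ex}.
\end{proposition}

\begin{proof}
We may assume $\beta=1$. Below, $\Psi$ runs through the smooth compactly supported fields bounded by one.

(i) If the claim fails, Hahn--Banach gives $F\in L^p(\R^n;\R^n)$ and $f\in L^p(\Omega)$ with
\[
\int F\cdot\Phi-\int_\Omega f\Div\Phi>\sup_\Psi\Big(\int F\cdot\Psi-\int_\Omega f\Div\Psi\Big).
\]
So $F+D^\alpha f$ is a finite measure. Since $D^\alpha f$ is an integrable function at positive distance from $\Omega$, it follows that $f\in BV^\alpha_{00}(\Omega)$. The right-hand side equals $\|F+\nabla^\alpha f\|_{L^1}+|D^\alpha_\sing f|(\R^n)$. This contradicts \eqref{eq:RGG}.

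(ii) In the same way, we would find a field $F\in L^p_{od}$ and $f\in L^p(\Omega)$ with
\[
\langle F,\Phi\rangle-\int_\Omega f\dv\Phi>\sup_\Psi\Big(\langle F,\Psi\rangle-\int_\Omega f\dv\Psi\Big)\ge\|F+\da f\|_{L^1_{od}} .
\]
The last step uses fields supported off the diagonal. Hence $\da f\in L^1_{od}+L^p_{od}$. By \eqref{eq:GGG} the left-hand side is $\langle F+\da f,\Phi\rangle$, a contradiction.

Finally, density would bound the suprema in Theorem~\ref{th:ex} by the variation of $f$.
\end{proof}

For the last result, let $\Omega$ be bounded. Let $(V,\operatorname{div},X,\mathcal X)$ stand for $(\Var,\Div,\XR,\mathcal R^q)$ or for $(\var,\dv,\XG,\mathcal G^q)$. The predual problem of \cite{ADJS} is to minimize $\mathcal J(\operatorname{div}\Phi)$ over $\Phi\in X$ with $\|\Phi\|_\infty\le\beta$, where
\[
\mathcal J(g):=\frac1q\|g\|_{L^q(\Omega)}^q+\int_\Omega u_Ng\,dx .
\]

\begin{corollary}
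Assume \eqref{R} in the Riesz case and \eqref{G} in the Gagliardo case. Then for $1<p<\infty$ and $u_N\in L^p(\Omega)$,
\[
\inf_{\substack{\Phi\in X\\\|\Phi\|_\infty\le\beta}}\mathcal J(\operatorname{div}\Phi)
=\min_{\substack{\Phi\in\mathcal X\\\|\Phi\|_\infty\le\beta}}\mathcal J(\operatorname{div}\Phi)
=-\min_{u\in L^p(\Omega)}\Big\{\frac1p\|u-u_N\|_{L^p}^p+\beta V(u)\Big\}.
\]
On the sets of Theorem~\ref{th:ex}, for every $p$ and $\beta$ there is $u_N\in L^p(\Omega)$ for which the first quantity is strictly smaller than the third.
\end{corollary}

\begin{proof}
Let $\mathcal C$ be the closure in $L^q(\Omega)$ of the divergences of smooth compactly supported fields bounded by $\beta$. Its support function is $\beta V$. By Fenchel duality \cite[Theorem III.4.1]{ET}, the third quantity equals $\min_{\mathcal C}\mathcal J$, for any $\Omega$.

By \eqref{eq:Rsup} or \eqref{eq:Gsup} and Hahn--Banach, $\operatorname{div}\Phi\in\mathcal C$ for all $\Phi\in\mathcal X$ with $\|\Phi\|_\infty\le\beta$. By weak* compactness every element of $\mathcal C$ has this form. This proves the equalities.

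In the examples there is $\Phi\in X$ with $\|\Phi\|_\infty\le\beta$ and $g:=\operatorname{div}\Phi\notin\mathcal C$. For $u_N=-|g|^{q-2}g$, the function $g$ is the unique minimizer of $\mathcal J$ on $L^q(\Omega)$. Hence $\mathcal J(g)<\min_{\mathcal C}\mathcal J$.
\end{proof}

\appendix

\section{Coverings and the choice of radii}

The tools collected here are elementary. The partition of unity in the first lemma is a Lipschitz version of that of Harvey--Polking \cite{HP}.

\begin{lemma}\label{la:cover}
Let $\Lambda$ be a linear functional on $\Lip_c(\R^n)$ and $\nu$ a Radon measure. Assume that for every $x$ there are arbitrarily small $r$ with $\|\Lambda\|_{x,r}\le\nu(B(x,r))$. Then $|\Lambda(\varphi)|\le2\int|\varphi|\,d\nu$ for all $\varphi\in\Lip_c(\R^n)$.
\end{lemma}

\begin{proof}
We may assume $\varphi\ge0$. Let $0<\eps<1$. By compactness and Vitali's lemma there are finitely many disjoint balls $B_j=B(x_j,r_j)$ as in the assumption, with $x_j\in\supp\varphi$ and $\eps\ge r_1\ge r_2\ge\dots$, whose triples cover $\supp\varphi$. Put
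\[
\zeta_j:=\min\{1,(4-|\cdot-x_j|/r_j)_+\},\qquad\varphi_j:=\max_{i\le j}\zeta_i-\max_{i<j}\zeta_i ,
\]
with $\varphi_1=\zeta_1$. Then $0\le\varphi_j\le\zeta_j$, $\Lip\varphi_j\le2/r_j$ and $\varphi=\sum_j\varphi\varphi_j$. Moreover $r_j\Lip(\varphi\varphi_j)\le2\min_{B_j}\varphi+11\eps\Lip\varphi$. Hence
\[
|\Lambda(\varphi)|\le\sum_j\int_{B_j}(2\varphi+11\eps\Lip\varphi)\,d\nu .
\]
The balls lie in a fixed compact set, so we can let $\eps\to0$.
\end{proof}

\begin{lemma}\label{la:radii}
Let $\tau>0$, and let $\nu$ be a Radon measure with $\nu(B(x,R))=o(R^\tau)$ as $R\to\infty$. Let $\rho_j\to0$ satisfy $\rho_j^{-\tau}\nu(B(x,\rho_j))\to\infty$. Then there are $r_j\ge\rho_j$ with $r_j\to0$ and
\[
\nu(B(x,R))\le(R/r_j)^\tau\,\nu(B(x,r_j))\qquad\text{for all }R\ge\rho_j .
\]
\end{lemma}

\begin{proof}
Let $r_j$ maximize the upper semicontinuous function $R^{-\tau}\nu(B(x,R))$ on $[\rho_j,\infty)$. The maxima tend to infinity, which forces $r_j\to0$.
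\end{proof}

\begin{lemma}\label{la:aux}
Let $d>0$.
\begin{enumerate}
\item[(i)] If $\nu$ is a Radon measure of full support and $\nu(Z)=0$, there is a finite measure $\nu'\ll\nu$ with $\nu'(B(x,r))/\nu(B(x,r))\to\infty$ as $r\to0$, for all $x\in Z$.
\item[(ii)] If $\Ha^d(S)=0$, there is a finite measure $\omega$ with $\limsup_{r\to0}r^{-d}\omega(B(x,r))=\infty$ for all $x\in S$.
\item[(iii)] If $S$ is a Borel set of $\sigma$-finite $\Ha^d$-measure, there is a finite measure $\omega$ for which this upper limit is positive for all $x\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $\nu'=\sum_i\nu|_{U_i}$, with open sets $U_i\supset Z$ and $\nu(U_i)\le2^{-i}$.

(ii) For each $i$ cover $S$ by balls $B(x_{ij},r_{ij})$ with $\sum_jr_{ij}^d\le4^{-i}$, and let $\omega=\sum_{i,j}2^ir_{ij}^d\delta_{x_{ij}}$.

(iii) Write $S=\bigcup_iS_i$ with Borel sets of finite measure. A finite measure $\sum_ic_i\Ha^d|_{S_i}$ with $c_i>0$ has positive upper density $\Ha^d$-a.e.\ on $S$, by \cite[Theorem 6.2]{Mat}. Add the measure from (ii) for the exceptional set.
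\end{proof}

\section{A Liouville theorem on the line}\label{s:Liou}

Equation \eqref{eq:Liou} below is a weak form of $\psi D^\alpha u+uD^\alpha\psi=0$. For $\alpha=1$ it says that $u\psi$ is constant, so a nonzero $u$ cannot decay. For $\alpha<1$ we replace the product rule by an elliptic inequality in the half-plane. It is built from the Caffarelli--Silvestre extension and its conjugate \cite{CaS}.

\begin{proposition}\label{pr:Liou}
Let $0<\gamma<s$, and let $m$ be a Radon measure on $\R$ with $m([-R,R])\lesssim R^\gamma$ for $R\ge1$. Let $|u(x)|\lesssim\int|x-t|^{-s}dm(t)$, and let $\psi\in L^\infty(\R)$ be bounded below by a positive constant. If
\begin{equation}\label{eq:Liou}
\int u(t)\int(\varphi(x)-\varphi(t))\,\psi(x)\frac{x-t}{|x-t|^{2+\alpha}}\,dx\,dt=0\qquad\text{for all }\varphi\in C_c^\infty(\R),
\end{equation}
then $u=0$.
\end{proposition}

\begin{proof}
\underline{Step 1: an elliptic inequality.}
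For $z=(x,y)$ with $y>0$ let
\[
\mathsf p=y^{1+\alpha}|z|^{-2-\alpha},\qquad\mathsf q=-x|z|^{-2-\alpha}.
\]
These kernels satisfy $\mathsf p_x=-y^\alpha\mathsf q_y$ and $\mathsf p_y=y^\alpha\mathsf q_x$. So do the pairs $(a,b):=(u*\mathsf p,u*\mathsf q)$ and $(A,B):=(\psi*\mathsf p,\psi*\mathsf q)$, where we convolve in $x$. We have $0<A\lesssim1$, $|B|\lesssim y^{-\alpha}$, $|a|\le y^\alpha W$ and $|b|\le W$, with
\begin{equation}\label{eq:W}
W(x,y):=\int\frac{|u(t)|\,dt}{|(x-t,y)|^{1+\alpha}}\lesssim\frac1y\int\Big(1+\frac{|x-t|}y\Big)^{-s}dm(t)<\infty .
\end{equation}
The equations imply that there is a smooth function $J$ on the half-plane with
\[
J_x=Ab+aB,\qquad J_y=y^\alpha bB-y^{-\alpha}aA .
\]
Direct computation gives
\[
\Delta J=\frac\alpha y\big(y^{-\alpha}aA+y^\alpha bB\big),\qquad|\nabla J|^2=\big(y^{-\alpha}a^2+y^\alpha b^2\big)\big(y^{-\alpha}A^2+y^\alpha B^2\big).
\]
By Cauchy--Schwarz,
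\[
\mathcal M(\pm J)\ge0,\qquad\text{where }\mathcal Mw:=\Delta w+\frac\alpha y|\nabla w| .
\]

\smallskip
\underline{Step 2: boundary values.}
For $\varphi\in C_c^\infty(\R)$,
\[
\int\varphi J_x\,dx=\int u(t)\int\varphi(x)\big[A(x,y)\mathsf q(x-t,y)+B(x,y)\mathsf p(x-t,y)\big]\,dx\,dt .
\]
Since $\mathsf p$ is even and $\mathsf q$ is odd in $x$, the bracket has $x$-integral $-\psi*\mathsf p*\mathsf q+\psi*\mathsf q*\mathsf p=0$. We may therefore replace $\varphi(x)$ by $\varphi(x)-\varphi(t)$. The bracket is $O(|x-t|^{-1-\alpha})$ uniformly in $y$. As $y\to0$, it converges a.e.\ to a constant multiple of $\psi(x)(x-t)|x-t|^{-2-\alpha}$. By dominated convergence and \eqref{eq:Liou}, $J_x(\cdot,y)\to0$ in the sense of distributions.

Next, $|\nabla J|\lesssim W$. Since $|z|^{-1-\alpha}$ is locally integrable in the plane,
\[
\int_0^y\int_{x-y}^{x+y}W\lesssim y^2W(x,y).
\]
So $J(\cdot,y)$ converges in $L^1_{loc}$ as $y\to0$. The limit is a constant, which we take to be zero. The mean of $|J(\cdot,y)|$ on $(x-y,x+y)$ is then $O(yW(x,y))$, and so is the oscillation of $J(\cdot,y)$ there. Hence $|J|\lesssim yW$. From \eqref{eq:W} we obtain
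\begin{equation}\label{eq:Jb}
|J(z)|\lesssim(1+|z|)^\gamma,\qquad\limsup_{z\to(x_0,0)}|J(z)|\lesssim m(\{x_0\}).
\end{equation}

\smallskip
\underline{Step 3: comparison.}
Fix $\tau\in(\gamma,s)$ and let $M=3/(\tau(s-\tau))$. In polar coordinates, with $\sin\vartheta=y/|z|$,
\begin{gather*}
\mathcal M(|z|^\tau)\le2y^{\tau-2},\qquad\mathcal M(y^\tau)=-\tau(s-\tau)y^{\tau-2},\qquad\mathcal M(-\log|z|)=\frac\alpha{y|z|},\\
\mathcal M(\sin^\tau\vartheta)=\frac{\tau\sin^{\tau-2}\vartheta}{|z|^2}\big(\tau\cos^2\vartheta-1+\alpha|\cos\vartheta|\big)\le-\frac{\tau(s-\tau)}{y|z|}.
\end{gather*}
The operator $\mathcal M$ is subadditive, so $w_0:=|z|^\tau+My^\tau$ satisfies $\mathcal Mw_0<0$.

Let $\eps>0$, and choose $R$ with $|J|\le\eps w_0$ for $|z|\ge R$. By \eqref{eq:Jb}, the upper limit of $|J|$ exceeds $\eps$ at only finitely many points $z_1,\dots,z_l$ of $[-R,R]\times\{0\}$. On the half-disc of radius $R$, the functions
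\[
w_i:=M\Big(\frac y{|z-z_i|}\Big)^\tau+\log\frac{2R}{|z-z_i|}
\]
are nonnegative, tend to infinity at $z_i$, and satisfy $\mathcal Mw_i\le0$. For $\delta>0$ let $w:=\eps+\eps w_0+\delta\sum_{i\ge1}w_i$. Then $\pm J-w$ has upper limit at most zero on the whole boundary of the half-disc. At an interior maximum we would have $0\le\mathcal M(\pm J)\le\mathcal Mw<0$. Hence $|J|\le w$.

Letting $\delta\to0$ and then $\eps\to0$ gives $J=0$. Since $A>0$, the formula for $|\nabla J|$ gives $a=0$, and so $u=0$.
\end{proof}

\end{document}
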